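\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Stable Random Fields and Point Process Large Deviations:\\ A First Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the point process large deviation theorems of Fasen and Roy for stationary symmetric $\alpha$-stable random fields. It covers the dissipative and the conservative case under the original hypotheses. One large Poisson point and Fatou's lemma give a lower bound. This bound already accounts for the expected number of exceedances, which is known from the marginal tail, and so the upper bound needs no estimate of its own. We also recover the large deviation theorem for partial sums.
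\end{abstract}

\section{Introduction}

In this paper, we reprove the main results of Fasen and Roy \cite{FR} on large deviations of point processes built from a stationary \emph{symmetric $\alpha$-stable} ($S\alpha S$) random field, $0<\alpha<2$. By this we mean a family $\mathbf X=\{X_t\}_{t\in\Z^d}$ whose law is shift invariant and whose finite linear combinations are all $S\alpha S$. The standard reference for such fields is \cite{ST}.

That a rare event in a heavy-tailed model is typically caused by one large jump is a classical principle; see Heyde \cite{Heyde} and Nagaev \cite{Nagaev}. Hult and Samorodnitsky \cite{HS} formulated it for point processes, using the convergence of measures of Hult and Lindskog \cite{HL}. For stable processes and fields, the weak limits of the point processes were found by Resnick and Samorodnitsky \cite{RS} and Roy \cite{Roy}. The corresponding large deviations are Theorems~3.1 and~4.1 of \cite{FR}, which is the work closest to ours.

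The proof in \cite{FR} starts from a convergence determining class taken from \cite{HS}. It replaces the point process by a superposition of clusters, one for each Poisson point, by adapting estimates from \cite{RS} that compare each $X_t$ with its largest summand. A second moment bound then removes multiple clusters, and the limit is identified by truncating the kernel and using a converging together argument. Laplace functional criteria and single large point theorems for Poisson and independently marked point processes were obtained later in \cite{DHS,DTW}, but they do not supply the comparison between the field and its clusters. For the weak limit, the recent paper \cite[Proposition~4.3]{SS} extends the theorem of \cite{RS} without giving a new argument.

Our proof needs none of these steps. We keep only the event that exactly one Poisson point falls in a set of our choosing, and obtain a lower bound for every nonnegative continuous functional. For a smoothed count of exceedances this bound is sharp, as one sees from linearity of expectation and the tail of $X_0$. A multiple of such a count dominates any given test functional, so the bound is sharp for all of them. The one-jump lower bound is the familiar easy half of the classical principle. The passage from a lower bound to convergence is the device behind the lemmas of Scheff\'e \cite{Scheffe} and Pratt \cite{Pratt}. Our contribution is the observation that these two suffice. Once the field is written as the series in terms of which the theorems are stated, the only fact about stable laws that we need is their univariate tail.

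Section~\ref{sec:prelim} recalls this tail and proves the convergence criterion. The dissipative case is treated in Section~\ref{sec:diss}. The conservative case, which requires one additional Riemann sum, follows in Section~\ref{sec:cons}. Section~\ref{sec:sum} deals with partial sums.

The following notation is used throughout. We write $\|\cdot\|$ for the maximum norm, $D_n:=\{t\in\Z^d:\|t\|\le n\}$, and $\fl{y}$ for the coordinatewise integer part of $y$. The cardinality of a finite set $D$ is $|D|$, and $\xi(g):=\int g\,d\xi$. The symmetric measure $\nu_\alpha$ on $\R\setminus\{0\}$ is given by $\nu_\alpha(x,\infty)=x^{-\alpha}$, $x>0$. An integer $q\ge0$ is fixed.

\section{Preliminaries}\label{sec:prelim}

We collect here what is needed about (a) Poisson series and (b) the mode of convergence.

\subsection{Poisson series and stable tails}

Let $(W,\nu)$ be a $\sigma$-finite standard Borel space and put $\mu:=\nu_\alpha\otimes\nu$. Let $H$ be a countable set with counting measure $\zeta$, and let $(j_i,v_i,u_i)$ be the points of a Poisson random measure with mean measure $\mu\otimes\zeta$. For $h\in L^\alpha(\nu\otimes\zeta)$, the series $Z=\sum_i j_ih(v_i,u_i)$ is the limit in probability of its sums over sets of finite mean measure that are symmetric in the first coordinate and increase to the whole space. It is $S\alpha S$, and its scale parameter $\sigma$ satisfies $C_\alpha\sigma^\alpha=2\|h\|_\alpha^\alpha$, where $C_\alpha^{-1}=\int_0^\infty x^{-\alpha}\sin x\,dx$. By Property~1.2.15 in \cite{ST},
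\begin{equation}\label{tail}
\lim_{r\to\infty}r^\alpha\,\Pp(|Z|>r)=C_\alpha\sigma^\alpha=2\|h\|_\alpha^\alpha .
\end{equation}
For $\eta>0$, let $\varphi_\eta(x):=\int_1^2\one\{|x|>r\eta\}\,dr$. This function is continuous, vanishes for $|x|\le\eta$, and equals $1$ for $|x|\ge2\eta$. We have
\begin{equation}\label{mean}
\lim_{\gamma\to\infty}\gamma^\alpha\,\E\varphi_\eta(Z/\gamma)
=\|h\|_\alpha^\alpha\,\nu_\alpha(\varphi_\eta)
=\int\sum_{u\in H}\varphi_\eta(xh(v,u))\,\mu(dx,dv)<\infty .
\end{equation}
The first equality follows from \eqref{tail} by bounded convergence, and the second from the scaling property of $\nu_\alpha$.

\subsection{The Hult--Lindskog--Samorodnitsky convergence}

Put $\mathbb E^q:=[-1,1]^d\times([-\infty,\infty]^{D_q}\setminus\{0\})$, and call $z$ the \emph{mark} of $(t,z)$. Points with mark $0$ are always discarded. Accordingly, the members of $C_K^+(\mathbb E^q)$, the nonnegative continuous functions with compact support, are extended by $g(t,0)=0$. Each of them vanishes whenever $\|z\|$ is small enough.

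Let $\M^q$ and $\M^q_p$ be the spaces of Radon measures and of Radon point measures on $\mathbb E^q$, with the (metrizable) vague topology. Let $\M$ denote either one. The space $\mathbf M_0(\M)$ consists of the Borel measures on $\M$ that are finite outside every open neighbourhood of the null measure $\varnothing$. The \emph{Hult--Lindskog--Samorodnitsky} (HLS) convergence $\rho_n\to\rho$ in $\mathbf M_0(\M)$ means that $\rho_n(\Phi)\to\rho(\Phi)$ for each bounded continuous $\Phi$ that vanishes near $\varnothing$.

Our smoothed count of exceedances is
\[
T_\eta(\xi):=\xi(g_\eta),\qquad\text{where}\quad g_\eta(t,z):=\sum_{w\in D_q}\varphi_\eta(z_w).
\]
It is continuous on $\M$ because $g_\eta\in C_K^+(\mathbb E^q)$.

\begin{proposition}\label{crit}
Let $\rho_n$ be finite Borel measures and $\rho$ a Borel measure on $\M$. Suppose that
\begin{itemize}
\item[\rm(i)] $\liminf_n\rho_n(G)\ge\rho(G)$ for every continuous $G:\M\to[0,\infty)$;
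\item[\rm(ii)] $\rho_n(T_\eta)\to\rho(T_\eta)<\infty$ for every $\eta>0$.
\end{itemize}
Then $\rho\in\mathbf M_0(\M)$, and $\rho_n\to\rho$ in $\mathbf M_0(\M)$.
\end{proposition}

\begin{proof}
An open neighbourhood $O$ of $\varnothing$ contains a set $\{\xi:\xi(g)<1\}$ with $g\in C_K^+(\mathbb E^q)$: take for $g$ a multiple of the sum of the finitely many functions that define a basic neighbourhood inside $O$. Since $g_\eta\ge1$ for $\|z\|\ge2\eta$, we have $g\le cg_\eta$ for some $c,\eta>0$. Thus $cT_\eta\ge1$ outside $O$, and $\rho(\M\setminus O)\le c\rho(T_\eta)<\infty$.

Now let $\Phi$ be continuous, with $|\Phi|\le1$ and $\Phi=0$ on $O$. Both functions $cT_\eta\pm\Phi$ are nonnegative. Applying (i) to them and subtracting $c$ times (ii) gives $\liminf_n\rho_n(\pm\Phi)\ge\rho(\pm\Phi)$. Hence $\rho_n(\Phi)\to\rho(\Phi)$.
\end{proof}

\section{The dissipative case}\label{sec:diss}

A stationary $S\alpha S$ field generated by a dissipative action is a mixed moving average; see \cite{Ros95,Ros00,RoyS}. As in \cite{FR}, we drop a constant factor and work with
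\begin{equation}\label{Xdiss}
X_t=\sum_i j_if(v_i,u_i-t),\qquad t\in\Z^d,
\end{equation}
where $H=\Z^d$ and $f\in L^\alpha(\nu\otimes\zeta)$ is arbitrary. After deleting a null set from $W$, we may assume that $f(v,\cdot)$ vanishes at infinity for every $v$. For $z:\Z^d\to\R$, put
\[
L_n(z):=\sum_{t\in D_n}\delta_{(t/n,\;\{z(t-w)\}_{w\in D_q})}.
\]
The point process of interest is $N_n^q:=L_n(\mathbf X/\gamma_n)$. The cluster created by a single Poisson point is described by
\[
\psi(x,v,u):=\{xf(v,u+w)\}_{w\in D_q},\qquad
\Xi(y,x,v):=\sum_{u\in\Z^d}\delta_{(y,\,\psi(x,v,u))}.
\]
As $\psi(x,v,\cdot)$ vanishes at infinity, $\Xi$ takes values in $\M_p^q$. It is measurable because each $\Xi(\cdot)(g)$ is. The following is Theorem~3.1 of \cite{FR}.

\begin{theorem}\label{thm:diss}
Let $\mathbf X$ be given by \eqref{Xdiss} and let $n^{d/\alpha}/\gamma_n\to0$. Denote by $m_*^q$ the image of $\Leb|_{[-1,1]^d}\otimes\nu_\alpha\otimes\nu$ under $\Xi$. Then $m_*^q\in\mathbf M_0(\M_p^q)$ and
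\[
m_n^q:=\frac{\gamma_n^\alpha}{n^d}\,\Pp(N_n^q\in\cdot)\to m_*^q\qquad\text{in }\mathbf M_0(\M_p^q).
\]
\end{theorem}

\begin{remark}
The arXiv version of \cite{FR} prints $u-w$ in the definition of $\psi$. This is a sign slip, since a point $(x,v,u)$ contributes $xf(v,u-t+w)$ to $X_{t-w}$. The printed $\psi$ belongs to the marks $\{X_{t+w}\}_{w\in D_q}$, and that form of the theorem is equivalent to ours under the relabelling $w\mapsto-w$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:diss}}

We verify the two conditions of Proposition~\ref{crit}. The first lemma says that a uniformly small perturbation does not affect a cluster. The second deduces (i) from it, and (ii) is then immediate from \eqref{mean}. Call a sequence of random fields $R_n$ \emph{negligible} if $\max_{t\in D_{n+q}}|R_n(t)|\to0$ in probability. No rate is required.

\begin{lemma}\label{cluster}
If $R_n$ is negligible, then for all $y\in(-1,1)^d$ and all $(x,v)$,
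\[
L_n\big(xf(v,\fl{ny}-\cdot)+R_n\big)\to\Xi(y,x,v)\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
By passing to subsequences along which the maxima tend to $0$ almost surely, we may take $R_n$ nonrandom. Let $g\in C_K^+(\mathbb E^q)$ vanish for $\|z\|\le2\eta$, and let $J$ be the finite set of all $u$ with $\|\psi(x,v,u)\|>\eta$. The mark at a site $t=\fl{ny}-u\in D_n$ is $\psi(x,v,u)+o(1)$, uniformly in $t$. So for large $n$ only the sites with $u\in J$ contribute to the integral of $g$, and all of these lie in $D_n$ because $\|y\|<1$. The integral therefore equals $\sum_{u\in J}g\big(y+o(1),\psi(x,v,u)+o(1)\big)$, which tends to $\Xi(y,x,v)(g)$.
\end{proof}

\begin{lemma}\label{lower}
For every continuous $G:\M_p^q\to[0,\infty)$, we have $\liminf_n m_n^q(G)\ge m_*^q(G)$.
\end{lemma}

\begin{proof}
Fix $A=\{|x|>\varepsilon\}\times W_0$ with $\varepsilon>0$ and $\nu(W_0)<\infty$. The set
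\[
B_n:=\{(\gamma_nx,v,u):(x,v)\in A,\ u\in D_n\}
\]
has mean measure $b_n=\gamma_n^{-\alpha}\mu(A)|D_n|\to0$. Let $\gamma_nR_n$ be the series \eqref{Xdiss} with the points in $B_n$ left out. It is independent of the points in $B_n$, and equals $\mathbf X$ when there are none. Hence $R_n$ is negligible: by \eqref{tail}, for each $\delta>0$,
\begin{equation}\label{union}
\Pp\Big(\max_{t\in D_{n+q}}|R_n(t)|>\delta\Big)\le b_n+|D_{n+q}|\,\Pp(|X_0|>\delta\gamma_n)\to0 .
\end{equation}
With probability $b_ne^{-b_n}$ the set $B_n$ contains exactly one point, whose law is then the normalized mean measure on $B_n$. Since $G\ge0$, restricting to this event gives
\begin{align}
m_n^q(G)&\ge e^{-b_n}\,n^{-d}\sum_{u\in D_n}\int_A\E\,G\big(L_n(xf(v,u-\cdot)+R_n)\big)\,\mu(dx,dv)\label{onepoint}\\
&\ge e^{-b_n}\int_{(-1,1)^d}\int_A\E\,G\big(L_n(xf(v,\fl{ny}-\cdot)+R_n)\big)\,\mu(dx,dv)\,dy.\nonumber
\end{align}
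By Lemma~\ref{cluster} and Fatou's lemma,
\[
\liminf_n m_n^q(G)\ge\int_{(-1,1)^d}\int_AG(\Xi(y,x,v))\,\mu(dx,dv)\,dy .
\]
The right side increases to $m_*^q(G)$ as $\varepsilon\downarrow0$ and $W_0\uparrow W$.
\end{proof}

It remains to check (ii). All the $X_t$ have the same law, so \eqref{mean} gives
\begin{align*}
m_n^q(T_\eta)&=\frac{|D_n|}{n^d}\,|D_q|\,\gamma_n^\alpha\,\E\varphi_\eta(X_0/\gamma_n)\\
&\to2^d\,|D_q|\int\sum_{u\in\Z^d}\varphi_\eta(xf(v,u))\,\mu(dx,dv)=m_*^q(T_\eta)<\infty .
\end{align*}
Theorem~\ref{thm:diss} now follows from Proposition~\ref{crit}.\qed

\section{The conservative case}\label{sec:cons}

We first recall the setting of \cite[Section~4]{FR}. Let $\mathbf X$ be generated, in the sense of \cite{Ros95,Ros00}, by a conservative action $\{\phi_t\}_{t\in\Z^d}$ with cocycle $\{c_t\}$. Put $K:=\{t:\phi_t=\mathrm{id}\}$ and $H:=\Z^d/K$, with quotient map $\pi$. (In \cite{FR}, $H$ is realized as a set of coset representatives.) Let $p$ be the rank of $H$ and $l$ the order of its torsion subgroup. Choose a subgroup $F\subseteq\Z^d$ that $\pi$ maps isomorphically onto a complement of the torsion subgroup. Then $F$ and $K$ have ranks $p$ and $d-p$, and their sum is direct and has index $l$ in $\Z^d$.

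The hypotheses of \cite{FR} are that $1\le p<d$, that $\{\phi_t\}_{t\in F}$ is dissipative, and that $c_t\equiv1$ for $t\in K$. Under them, by \cite{RoyS,Roy}, the field is given in law and up to a constant factor by
\begin{equation}\label{Xcons}
X_t=\sum_ij_ih(v_i,u_i+\pi t),\qquad t\in\Z^d,
\end{equation}
for some $h\in L^\alpha(W\times H,\nu\otimes\zeta)$. The theorem in \cite{FR} is formulated in terms of this series, and we use nothing else about the action. As before, we may assume that every $h(v,\cdot)$ vanishes at infinity.

Let the columns of the matrices $U$ and $V$ be bases of $F$ and $K$, respectively. For $y\in\R^p$, set
\[
Q_y:=\{\lambda\in\R^{d-p}:\|Uy+V\lambda\|\le1\},\qquad\mathcal V(y):=\Leb(Q_y),\qquad\Delta:=\{y:Q_y\ne\emptyset\}.
\]
The random measure of interest is now $\Lambda_n^q:=n^{p-d}L_n(\mathbf X/\gamma_n)$, and the clusters are described by
\[
\psi_H(x,v,u):=\{xh(v,u-\pi w)\}_{w\in D_q},\qquad
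\Xi_H(y,x,v):=\int_{Q_y}\sum_{u\in H}\delta_{(Uy+V\lambda,\,\psi_H(x,v,u))}\,d\lambda .
\]
Since $Q_y$ is bounded, $\Xi_H$ takes values in $\M^q$. The following is Theorem~4.1 of \cite{FR}.

\begin{theorem}\label{thm:cons}
Let $\mathbf X$ be given by \eqref{Xcons} with $1\le p<d$, and let $n^{p/\alpha}/\gamma_n\to0$. Denote by $\kappa_*^q$ the image of $l\,\Leb|_\Delta\otimes\nu_\alpha\otimes\nu$ under $\Xi_H$. Then $\kappa_*^q\in\mathbf M_0(\M^q)$ and
\[
\kappa_n^q:=\frac{\gamma_n^\alpha}{n^p}\,\Pp(\Lambda_n^q\in\cdot)\to\kappa_*^q\qquad\text{in }\mathbf M_0(\M^q).
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:cons}}

Let $a_1,\dots,a_l$ represent the cosets of $F+K$. Every $t\in\Z^d$ is uniquely of the form $a_k+Um+Vm'$ with $m\in\Z^p$ and $m'\in\Z^{d-p}$. Hence $(k,m)\mapsto\pi(a_k+Um)$ is a bijection onto $H$. The role of $\fl{ny}$ will be played by
\[
u_{n,k}(y):=\pi(a_k+U\fl{ny}).
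\]
We need the following lattice point count, a variant of Lemma~5.1 in \cite{Roy}.

\begin{lemma}\label{lattice}
{\rm(a)} The set $\Delta$ is bounded, $l\int_\Delta\mathcal V(y)\,dy=2^d$, and $|\pi(D_n)|=O(n^p)$.

\noindent{\rm(b)} For almost every $y\in\R^p$ we have, for all $k\le l$, $s\in H$ and continuous $\chi:[-1,1]^d\to\R$,
\[
n^{p-d}\sum_{t\in D_n:\ \pi t=s+u_{n,k}(y)}\chi(t/n)\to\int_{Q_y}\chi(Uy+V\lambda)\,d\lambda .
\]
\end{lemma}

\begin{proof}
The linear map $(y,\lambda)\mapsto Uy+V\lambda$ has determinant $\pm l$, because $l$ is the index of $F+K$. So the preimage of $[-1,1]^d$ is bounded and has volume $2^d/l$, and its sections are the sets $Q_y$. Likewise $a_k+Um+Vm'\in D_n$ forces $\|m\|=O(n)$. This proves (a).

By Fubini's theorem, $\{\lambda:\|Uy+V\lambda\|=1\}$ is a null set for almost every $y$. Fix such a $y$, choose $a\in\Z^d$ with $\pi a=s$, and put $t_n(\lambda):=a+a_k+U\fl{ny}+V\fl{n\lambda}$. The left side in (b) equals
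\[
\int_{\R^{d-p}}\one\{\|t_n(\lambda)/n\|\le1\}\,\chi(t_n(\lambda)/n)\,d\lambda .
\]
Here $t_n(\lambda)/n\to Uy+V\lambda$ uniformly in $\lambda$. Thus the integrands vanish outside a common bounded set and converge almost everywhere, and (b) follows by bounded convergence.
\end{proof}

We now take the same three steps as in Section~\ref{sec:diss}.

\emph{The cluster.} Let $R_n$ be negligible and let $y$ be as in Lemma~\ref{lattice}(b). We claim that for all $k$ and $(x,v)$,
\begin{equation}\label{cluster2}
\Xi_{n,k}(y,x,v):=n^{p-d}L_n\big(xh(v,\pi(\cdot)-u_{n,k}(y))+R_n\big)\to\Xi_H(y,x,v)\quad\text{in probability.}
\end{equation}
Again take $R_n$ nonrandom, and let $g\in C_K^+(\mathbb E^q)$ vanish for $\|z\|\le2\eta$. The mark at a site $t\in D_n$ with $\pi t=s+u_{n,k}(y)$ is $\psi_H(x,v,s)+o(1)$, uniformly in $t$. So for large $n$ only the finitely many $s$ with $\|\psi_H(x,v,s)\|>\eta$ contribute to the integral of $g$. By uniform continuity of $g$, the contribution of one such $s$ is
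\[
n^{p-d}\sum_{t\in D_n:\ \pi t=s+u_{n,k}(y)}\big[g(t/n,\psi_H(x,v,s))+o(1)\big].
\]
Lemma~\ref{lattice}(b), used with $\chi=g(\cdot,\psi_H(x,v,s))$ and with $\chi=1$, shows that this tends to $\int_{Q_y}g(Uy+V\lambda,\psi_H(x,v,s))\,d\lambda$. Summing over $s$ proves \eqref{cluster2}.

\emph{The lower bound.} Let $I_n:=\{u_{n,k}(y):k\le l,\ y\in\Delta\}$, so that $|I_n|=O(n^p)$. With $A$ as in Lemma~\ref{lower}, the set
\[
B_n:=\{(\gamma_nx,v,-u):(x,v)\in A,\ u\in I_n\}
\]
has mean measure $b_n=\gamma_n^{-\alpha}\mu(A)|I_n|\to0$. Let $\gamma_nR_n$ be the series \eqref{Xcons} with the points in $B_n$ left out. Since $X_t$ depends only on $\pi t$, the bound \eqref{union} holds with $|\pi(D_{n+q})|=O(n^p)$ in place of $|D_{n+q}|$. Hence $R_n$ is negligible. Let $G\ge0$ be continuous on $\M^q$. Restricting to the event that $B_n$ contains exactly one point, as in \eqref{onepoint}, we get
\begin{align*}
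\kappa_n^q(G)&\ge e^{-b_n}\,n^{-p}\sum_{u\in I_n}\int_A\E\,G\big(n^{p-d}L_n(xh(v,\pi(\cdot)-u)+R_n)\big)\,\mu(dx,dv)\\
&\ge e^{-b_n}\sum_{k=1}^l\int_\Delta\int_A\E\,G(\Xi_{n,k}(y,x,v))\,\mu(dx,dv)\,dy .
\end{align*}
The second inequality holds because $u_{n,k}(y)=u$ determines $k$ and confines $y$ to a cube of volume $n^{-p}$. Apply \eqref{cluster2} and Fatou's lemma, and then let $A$ increase to the whole space. This gives $\liminf_n\kappa_n^q(G)\ge\kappa_*^q(G)$.

\emph{The first moment.} By \eqref{mean} and the identity $2^d=l\int_\Delta\mathcal V(y)\,dy$,
\begin{align*}
\kappa_n^q(T_\eta)&=\frac{|D_n|}{n^d}\,|D_q|\,\gamma_n^\alpha\,\E\varphi_\eta(X_0/\gamma_n)\\
&\to l\int_\Delta\mathcal V(y)\,dy\;|D_q|\int\sum_{u\in H}\varphi_\eta(xh(v,u))\,\mu(dx,dv)=\kappa_*^q(T_\eta)<\infty .
\end{align*}
Proposition~\ref{crit} completes the proof.\qed

\section{Large deviation of the partial sum}\label{sec:sum}

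Theorem~5.1 of \cite{FR} concerns $S_n:=\sum_{t\in D_n}X_t$ and is derived there from the point process results. As noted in \cite[Remark~5.2]{FR}, it amounts to finding the asymptotic scale parameter of $S_n$, and Lemma~\ref{lattice} lets us do this directly. We include the dissipative case by taking $p=d$, $H=\Z^d$, $l=1$, $h(v,u)=f(v,-u)$, $u_{n,1}(y)=\fl{ny}$ and $\mathcal V=\one_{[-1,1]^d}$. In that case it is clear that, for $\chi=1$ and $\|y\|\ne1$, the sum in Lemma~\ref{lattice}(b) tends to $\mathcal V(y)$.

\begin{theorem}
Suppose that $\int_W\big(\sum_{s\in H}|h(v,s)|\big)^\alpha\nu(dv)<\infty$ and $n^{p/\alpha}/\gamma_n\to0$. Then
\[
\frac{\gamma_n^\alpha}{n^p}\,\Pp\big(n^{p-d}\gamma_n^{-1}S_n\in\cdot\big)\to C^\alpha\nu_\alpha,
\qquad C^\alpha:=l\int_{\R^p}\mathcal V(y)^\alpha dy\int_W\Big|\sum_{s\in H}h(v,s)\Big|^\alpha\nu(dv),
\]
in the sense that the integrals of bounded continuous functions vanishing near $0$ converge.
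\end{theorem}

\begin{proof}
Put $\theta_n(s):=n^{p-d}|\{t\in D_n:\pi t=s\}|$. These functions have supports of size $O(n^p)$. They are uniformly bounded, because $|K\cap D_{2n}|=O(n^{d-p})$. The variable $n^{p-d}S_n$ is the Poisson series with kernel $(v,u)\mapsto\sum_sh(v,s)\theta_n(s-u)$. It therefore has the law of $n^{p/\alpha}\sigma_nZ$, where $Z$ is a series whose kernel has norm one and
\[
\sigma_n^\alpha=\sum_{k=1}^l\int_W\int_{\R^p}\Big|\sum_sh(v,s)\,\theta_n(s+u_{n,k}(y))\Big|^\alpha dy\,\nu(dv).
\]
Fix $k$, and let $e_n(s):=\int_{\R^p}|\theta_n(s+u_{n,k}(y))-\mathcal V(y)|^\alpha dy$. By the two properties of $\theta_n$ just noted, $e_n(s)$ is bounded in $(n,s)$. For fixed $s$, the integrands are uniformly bounded and vanish outside a common bounded set, so $e_n(s)\to0$ by Lemma~\ref{lattice}(b). Let $\beta:=\max(\alpha,1)$. Subadditivity of $r\mapsto r^\alpha$ if $\alpha\le1$, and Minkowski's inequality if $\alpha>1$, give
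\[
\int_{\R^p}\Big|\sum_sh(v,s)\big[\theta_n(s+u_{n,k}(y))-\mathcal V(y)\big]\Big|^\alpha dy
\le\Big(\sum_s\big(|h(v,s)|^\alpha e_n(s)\big)^{1/\beta}\Big)^\beta .
\]
The $\nu$-integral of the right side tends to $0$ by dominated convergence. Hence $\sigma_n\to C$. By \eqref{tail} and symmetry, the measures in the theorem give each of $(r,\infty)$ and $(-\infty,-r)$ a mass tending to $C^\alpha r^{-\alpha}$, for every $r>0$. This is the asserted convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DHS} C. Dombry, E. Hashorva and P. Soulier (2018). Tail measure and spectral tail process of regularly varying time series. \emph{Ann. Appl. Probab.} \textbf{28}, 3884--3921.

\bibitem{DTW} C. Dombry, C. Tillier and O. Wintenberger (2022). Hidden regular variation for point processes and the single/multiple large point heuristic. \emph{Ann. Appl. Probab.} \textbf{32}. arXiv:2102.06620.

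\bibitem{FR} V. Fasen and P. Roy (2016). Stable random fields, point processes and large deviations. \emph{Stochastic Process. Appl.} \textbf{126}, 832--856. Numbering refers to arXiv:1410.5398.

\bibitem{Heyde} C. C. Heyde (1968). On large deviation probabilities in the case of attraction to a non-normal stable law. \emph{Sankhy\=a Ser. A} \textbf{30}, 253--258.

\bibitem{HL} H. Hult and F. Lindskog (2006). Regular variation for measures on metric spaces. \emph{Publ. Inst. Math. (Beograd)} \textbf{80(94)}, 121--140.

\bibitem{HS} H. Hult and G. Samorodnitsky (2010). Large deviations for point processes based on stationary sequences with heavy tails. \emph{J. Appl. Probab.} \textbf{47}, 1--40.

\bibitem{Nagaev} S. V. Nagaev (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} \textbf{7}, 745--789.

\bibitem{Pratt} J. W. Pratt (1960). On interchanging limits and integrals. \emph{Ann. Math. Statist.} \textbf{31}, 74--77.

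\bibitem{RS} S. Resnick and G. Samorodnitsky (2004). Point processes associated with stationary stable processes. \emph{Stochastic Process. Appl.} \textbf{114}, 191--210.

\bibitem{Ros95} J. Rosi\'nski (1995). On the structure of stationary stable processes. \emph{Ann. Probab.} \textbf{23}, 1163--1187.

\bibitem{Ros00} J. Rosi\'nski (2000). Decomposition of stationary $\alpha$-stable random fields. \emph{Ann. Probab.} \textbf{28}, 1797--1813.

\bibitem{Roy} P. Roy (2010). Ergodic theory, Abelian groups and point processes induced by stable random fields. \emph{Ann. Probab.} \textbf{38}, 770--793.

\bibitem{RoyS} P. Roy and G. Samorodnitsky (2008). Stationary symmetric $\alpha$-stable discrete parameter random fields. \emph{J. Theoret. Probab.} \textbf{21}, 212--233.

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall, New York.

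\bibitem{Scheffe} H. Scheff\'e (1947). A useful convergence theorem for probability distributions. \emph{Ann. Math. Statist.} \textbf{18}, 434--438.

\bibitem{SS} F. Stojanovic and G. Samorodnitsky (2026). Limit theory of $\ell^p$ functionals of stationary $S\alpha S$ processes driven by dissipative flows: the short memory regime. arXiv:2612.12316.

\end{thebibliography}

\end{document}
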